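\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Blow-up self-similar solutions for the quasilinear reaction-diffusion equation: a critical dimension and elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial backward self-similar solutions to
$$
u_t=\Delta u^m+u^p, \qquad N\geq3, \quad p>m>1.
$$
A theorem of Iagar and S\'anchez asserts that a solution with decreasing profile always exists, and that there are $K$ solutions with different numbers of maxima if $p<(Km-1)/(K-1)$. We show that this theorem is \emph{false as stated}, and we give an elementary proof of a corrected version. A decreasing profile exists if and only if $N<N_*(m,p)$, where $N_*$ is explicit; for instance, there is none for $m=2$, $p=3$, $N\geq22$. For $p<(Km-1)/(K-1)$ we obtain $K$ solutions if $N<N_*$ and $K-1$ solutions otherwise, distinguished by their number of maxima along a line through the origin. If maxima are counted along a half-line, the multiplicity assertion is false in general as well.
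\end{abstract}

\noindent {\bf Mathematics Subject Classification 2020:} 35B33, 35B44, 35C06, 35K57, 34C10.

\smallskip

\noindent {\bf Keywords and phrases:} self-similar blow-up, porous medium equation with source, critical dimension, Lepin exponent, Riccati equation, shooting method.

\section{Introduction}

This paper concerns the finite time blow-up of non-negative solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+u^p, \qquad (x,t)\in\real^N\times(0,T),
\end{equation}
with $N\geq3$ and $p>m>1$. Three exponents organize the theory. They are the Sobolev exponent $p_s=m(N+2)/(N-2)$, the Joseph--Lundgren exponent $p_{JL}$ and the Lepin exponent $p_L$. The last two are infinite for $N\leq10$, and for $N\geq11$ they are given by
\begin{gather*}
p_{JL}=m\left(1+\frac{4}{N-4-2\sqrt{N-1}}\right),\\
p_L=1+\frac{3m+\sqrt{(m-1)^2(N-10)^2+2(m-1)(5m-4)(N-10)+9m^2}}{N-10}.
\end{gather*}
When $m=1$, non-constant radial blow-up profiles do not exist for $p\leq p_s$ \cite{GK85}, exist for $p_s<p<p_L$ \cite{Le88, Le90}, and cease to exist for $p>p_L$ \cite{Mi09}. When $m>1$, they exist already for $p<p_s$ \cite[Chapter IV]{S4}. The supercritical range was studied in \cite{GV97}, and Iagar and S\'anchez \cite{IS} took up the question whether $p_L$ still limits existence.

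\medskip

\noindent \textbf{Backward self-similar solutions.} These are the solutions
\begin{equation}\label{SSS}
u(x,t)=(T-t)^{-\alpha}f(\xi), \quad \xi=|x|(T-t)^{-\beta}, \quad \alpha=\frac{1}{p-1}, \quad \beta=\frac{p-m}{2(p-1)},
\end{equation}
for which \eqref{eq1} becomes
\begin{equation}\label{SSODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f-\beta\xi f'+f^p=0.
\end{equation}
By a \emph{profile} we mean a function $f\geq0$ with $f^m\in C^1([0,\infty))$ and $(f^m)'(0)=0$ which, for some $\xi_0\geq0$, vanishes on $[0,\xi_0)$ and is a positive non-constant solution of \eqref{SSODE} on $(\xi_0,\infty)$. Then \eqref{SSS} is a weak solution to \eqref{eq1}, and a classical one if $f(0)>0$. Profiles with a dead core, that is, with $\xi_0>0$, were studied in \cite{IS2}. Throughout the paper we write
$$
n=N-2, \qquad \mu=\frac{2m}{p-m}, \qquad b=\frac1\beta=2+\frac{2(m-1)}{p-m}.
$$
Eq.~\eqref{SSODE} has the constant solution $k_*=\alpha^{\alpha}$. If $n>\mu$, it also has the singular solution $U_s=c_s\xi^{-2/(p-m)}$, where $c_s^{p-m}=\mu(n-\mu)$. We put $c_s=0$ if $n\leq\mu$. The relevant behavior at infinity is
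\begin{equation}\label{decay}
f(\xi)\sim C\xi^{-2/(p-m)} \quad {\rm as} \ \xi\to\infty, \qquad C>0.
\end{equation}
For all $N\geq3$ and $m>1$, \cite[Theorem 1.1]{IS} makes two assertions.
\begin{itemize}
\item[(A)] For every $p>m$, some decreasing profile satisfies \eqref{decay} with $C>c_s$.
\item[(B)] If $K\geq2$ and $m<p<(Km-1)/(K-1)$, there are $K$ profiles satisfying \eqref{decay} whose numbers of local maxima are pairwise different.
\end{itemize}
It also records the dimensions in which the range in (B) extends beyond $p_L$.

\medskip

\noindent \textbf{Main results.} This theorem cannot be proved at full strength, because (A) fails in large dimensions. The exact threshold is
\begin{equation}\label{Nstar}
N_*(m,p)=6+2\mu+\tau+\frac{4+2\mu}{\tau}, \qquad \tau=\min\left\{b-2,\sqrt{4+2\mu}\right\}.
\end{equation}

\begin{theorem}\label{th.1}
Let $N\geq3$ and $p>m>1$.

\medskip

(a) A decreasing profile exists if and only if $N<N_*(m,p)$. In that case there is one satisfying \eqref{decay} with $C>c_s$.

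\medskip

(b) Let $K\geq2$ be an integer and $p<(Km-1)/(K-1)$. For each $j\in\{2,\dots,K\}$ there is a profile satisfying \eqref{decay} which takes the value $k_*$ exactly $j$ times, with $f(0)>k_*$ if $j$ is odd. Its even extension to $\real$ has exactly $j$ strict local maxima. Hence there are at least $K$ solutions \eqref{SSS} if $N<N_*$, and at least $K-1$ if $N\geq N_*$, with pairwise different numbers of strict local maxima along a line through the origin.
\end{theorem}

For example, $N_*(2,3)=22$, so (A) is false for $m=2$, $p=3$, $N\geq22$. On the other hand, (A) is true in each of the following cases.
\begin{itemize}
\item $N\leq14$. Indeed, $\mu>\tau$ gives $N_*>8+3\tau+4/\tau>14$.
\item $p<p_{JL}$. This is equivalent to $N<6+2\mu+2\sqrt{4+2\mu}$, and the right hand side is at most $N_*$.
\item $p$ is large, for given $m$ and $N$. Indeed, $N_*\to\infty$ as $p\to\infty$.
\end{itemize}
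In particular, the conclusion of \cite{IS} that $p_L$ is not an upper bound for existence remains valid.

In \cite{IS}, the maxima in (B) are counted on the half-line $\xi\geq0$. Our change of convention is necessary.

\begin{theorem}\label{th.2}
Fix $N\geq3$ and $m\geq20$. If the integer $K$ is large enough and
\begin{equation}\label{rangeK}
\frac{(K+1)m-1}{K}\leq p<\frac{Km-1}{K-1},
\end{equation}
then every profile has at most $K-2$ strict local maxima in $[0,\infty)$. Thus (B) is false when maxima are counted on the half-line, with or without the origin.
\end{theorem}

Two questions are left open, both for $N\geq N_*$. We do not know whether a $K$-th solution exists in Theorem \ref{th.1}(b), nor whether a non-monotone profile always exists when $p\geq2m-1$.

The proofs treat all $p>m$ together and need no analysis of critical points, invariant manifolds or points at infinity. Besides basic ODE theory, we quote only the number of zeros of Kummer's function. The main new tool is the identity in Lemma \ref{lem.identity}, which yields both directions of Theorem \ref{th.1}(a).

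Several ingredients come from earlier work. Our variables are an affine normalization of those in \cite{IS}. From that paper we also take the three shooting sets for (a), the invariant half-space used in Section \ref{subsec.prep}, and the idea of differentiating the equation for $\xi f'/f$, which is done there at extremal points. The linearization at $k_*$ is from \cite[Chapter IV]{S4}. Shooting on a number of intersections is classical, see for example \cite{Le88, MTW}, and dead cores are used for multiplicity in \cite{IS2}.

Section \ref{sec.syst} contains the tools, and the theorems are proved in Sections \ref{sec.main} and \ref{sec.count}. The disproof of (A) requires only Section \ref{subsec.ric} and Step 1 of Section \ref{sec.main}.

\section{A dynamical system. Analysis of the solutions}\label{sec.syst}

From now on, a \emph{solution} is a positive non-constant solution of \eqref{SSODE}, continued to the right up to a maximal $R\leq\infty$. With $v=f^m$, the equation reads
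\begin{equation}\label{veq}
v''=\left(\frac{\beta\xi}{mf^{m-1}}-\frac{N-1}{\xi}\right)v'+\alpha f-f^p.
\end{equation}
It is linear in $v'$, so a solution continues as long as $f$ stays in a compact subset of $(0,\infty)$. By uniqueness, $f'\neq0$ wherever $f=k_*$. We call such points \emph{crossings}. By \eqref{veq}, a critical point of $f$ is a non-degenerate maximum if $f>k_*$ there, and a non-degenerate minimum if $f<k_*$.

For $r\geq0$ and $0<A\neq k_*$, let $f_{r,A}$ be the solution with $f(r)=A$, $f'(r)=0$, and let $f_A=f_{0,A}$. It is obtained by the usual contraction argument from
\begin{equation}\label{integral}
v'(\xi)=\xi^{1-N}\int_r^\xi s^{N-1}\left(\beta sf'+\alpha f-f^p\right)ds.
\end{equation}
When extended by $A$ on $[0,r]$, it depends continuously on $(r,A)$ in $C^1$ on compact sets. Since $Nv''(0)=\alpha A-A^p$ for $f_A$, every decreasing profile is some $f_A$ with $A>k_*$.

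\subsection{A Riccati equation}\label{subsec.ric}

Set
$$
X=\frac{\beta}{m}\xi^2f^{1-m}, \qquad y=1+\frac{p-m}{2}\,\frac{\xi f'}{f}, \qquad Z=\frac{1}{\mu}\xi^2f^{p-m}.
$$
Thus $f'<0$ means $y<1$. With dots denoting derivatives in $\eta=\ln\xi$, Eq.~\eqref{SSODE} becomes
\begin{equation}\label{syst}
\left\{\begin{array}{l}
\dot X=X\,[2+(b-2)(1-y)],\\
\dot y=Xy-Z+n(1-y)-\mu(1-y)^2,\\
\dot Z=2yZ.
\end{array}\right.
\end{equation}
The lines $\{y=1,\ Z=X\}$ and $\{y=0,\ Z=n-\mu\}$ are invariant, and correspond to $k_*$ and $U_s$. Hence an orbit outside these lines has $\dot y\neq0$ whenever $y\in\{0,1\}$.

Define
\begin{align*}
P(c)&=c^2+n(2-c)+2\mu(c-1),\\
G(c)&=(c-b)X+(1-y)P(c)-y(c-2)(c+n).
\end{align*}
Clearly $P>0$ on $[1,2]$. Moreover $P(2+t)/t=t+(4+2\mu)/t+6+2\mu-N$, whose minimum over $0<t\leq b-2$ is $N_*-N$. Therefore
\begin{equation}\label{criterion}
N<N_* \quad\Longleftrightarrow\quad P>0 \ {\rm on} \ [1,b].
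\end{equation}

\begin{lemma}[Main identity]\label{lem.identity}
Let $c=c(\eta)$ be a $C^1$ function and $W=\dot y+cy(1-y)$. Along any orbit of \eqref{syst},
\begin{equation}\label{Weq}
\dot W=(X+E)W+y(1-y)\big(\dot c-G(c)\big),
\end{equation}
where $E=2\mu(1-y)+2y-n+c(1-2y)$. In particular, while $0<y<1$,
\begin{equation}\label{riccati}
\rho:=-\frac{\dot y}{y(1-y)}=\frac{d}{d\eta}\ln\frac{1-y}{y} \qquad {\rm satisfies} \qquad \dot\rho=G(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the second equation of \eqref{syst}, and then use it to eliminate $Z$. This gives
$$
\ddot y=[X-n+2\mu(1-y)+2y]\,\dot y+y(1-y)[bX-2n+2\mu(1-y)],
$$
and so
$$
\dot W=(X+E)\dot y+y(1-y)[\dot c+bX-2n+2\mu(1-y)].
$$
Substituting $\dot y=W-cy(1-y)$, we get \eqref{Weq} with $(c-b)X+cE+2n-2\mu(1-y)$ in place of $G(c)$. These two expressions are affine in $y$ and agree at $y=0$ and $y=1$, so they are equal. The choice $c=\rho$ makes $W\equiv0$ and gives \eqref{riccati}.
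\end{proof}

For $A>k_*$, let $l_A$ be the orbit of $f_A$. The function $g(\zeta)=A^{-1}f_A(A^{-(p-m)/2}\zeta)$ solves
$$
(g^m)''+\frac{N-1}{\zeta}(g^m)'+g^p=A^{1-p}(\alpha g+\beta\zeta g'), \qquad g(0)=1, \quad g'(0)=0.
$$
This problem makes sense for $A=\infty$ too, and then defines an orbit $l_\infty$ of \eqref{syst} in the plane $\{X=0\}$. For every $A\in(k_*,\infty]$ we have $g''(0)<0$. Hence $1-y\sim\gamma e^{2\eta}$ and $-\dot y\sim2\gamma e^{2\eta}$ as $\eta\to-\infty$, with some $\gamma>0$, and so
\begin{equation}\label{start}
\rho(\eta)\to2 \qquad {\rm as} \ \eta\to-\infty.
\end{equation}
Let $J_A=(-\infty,\eta_A)$ be the maximal interval on which $0<y<1$ along $l_A$. An orbit cannot cease to exist while $y$ is bounded. Thus $(k_*,\infty)$ is the disjoint union of
$$
\mathcal{A}=\{A: y(\eta_A)=0\}, \qquad \mathcal{B}=\{A:\eta_A=\infty\}, \qquad \mathcal{C}=\{A: y(\eta_A)=1\}.
$$
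Note that $y<1$ holds automatically until $f_A$ reaches $k_*$, since there are no minima above $k_*$. Continuous dependence therefore gives the following two facts. First, $\mathcal A$ and $\mathcal C$ are open, because $\dot y(\eta_A)\neq0$. Second, if the orbits are parametrized by $\ln\zeta$ and $\eta_1\in J_\infty$, then
\begin{equation}\label{conv}
\eta_1\in J_A \ \hbox{ for large } A, \qquad l_A(\eta_1)\to l_\infty(\eta_1) \ \hbox{ as } A\to\infty.
\end{equation}

Finally, $G(1)=n+1-(b-1)X$, and $\dot X\geq2X$ on $J_A$. Hence \eqref{riccati} and \eqref{start} give
\begin{equation}\label{rho1}
\rho>1 \quad \hbox{on } J_A \hbox{ as long as } X\leq X_1:=\frac{n+1}{b}.
\end{equation}
In particular, along $l_\infty$ the function $y$ decreases to $0$ as $\eta\to\eta_\infty$.

\subsection{Some preparatory results}\label{subsec.prep}

The first lemma confines all oscillations to a fixed interval. Let
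$$
\xi_*=\frac{2}{\beta}\left[mk_*^{m-1}\left(1+\frac{N\beta}{2}\right)\right]^{1/2}.
$$

\begin{lemma}\label{lem.late}
If a solution has a downward crossing at some $\xi_1\geq\xi_*$, then $f'<0$ on $[\xi_1,R)$ and $R<\infty$.
\end{lemma}

\begin{proof}
The function $H=v'+\frac\beta2\xi(k_*-f)$ is negative at $\xi_1$. As long as it stays negative, $f$ decreases and lies below $k_*$. By concavity, $\alpha f-f^p\leq k_*-f$. At a first zero of $H$ we would therefore have
$$
H'\leq(k_*-f)\left[1+\frac{N\beta}{2}-\frac{\beta^2\xi^2}{4mf^{m-1}}\right]<0,
$$
which is impossible. So $v'<-\frac\beta2\xi(k_*-f)$ on $[\xi_1,R)$, and both claims follow.
\end{proof}

Let $y_*=\min\{0,1-n/\mu\}$. By \eqref{syst}, $\dot y<0$ whenever $y\leq y_*$, so the half-space $\{y<y_*\}$ is positively invariant. We call a solution \emph{admissible} if it never enters this half-space.

\begin{lemma}\label{lem.global}
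A non-admissible solution eventually decreases, and tends to $0$ as $\xi\to R$. An admissible solution has $R=\infty$, has no crossing in $[\xi_*,\infty)$, and satisfies \eqref{decay} and $y\to0$.
\end{lemma}

\begin{proof}
A non-admissible solution eventually satisfies $\xi f'/f<-2/(p-m)$. It tends to $0$ by this inequality if $R=\infty$, and by the continuation criterion if $R<\infty$.

Let $f$ be admissible. If $R<\infty$, then $y\geq y_*$ bounds $f$ away from zero near $R$, so $X$ is bounded. Then $\dot y<0$ for large $y$, so $y$ and $f$ are bounded above, contradicting $R<\infty$. Thus $R=\infty$, and by Lemma \ref{lem.late} there is no downward crossing in $[\xi_*,\infty)$. So $f-k_*$ eventually has a fixed sign. The same holds for $f'$, since maxima and minima alternate. We have three cases for large $\xi$.

\smallskip

\noindent\textbf{Case 1: $f'$ and $k_*-f$ have the same sign.} Then $f$ is bounded, and by \eqref{veq} $v''$ eventually has the sign of $v'$. This is impossible for a bounded function.

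\smallskip

\noindent\textbf{Case 2: $f>k_*$ and $f'>0$.} Let $\Phi=\beta f-v'/\xi$. For some $\gamma>0$ and all large $\xi$,
$$
\dot\Phi=\frac{Nv'}{\xi}+f^p-\alpha f\geq\gamma f^p.
$$
So $\Phi$ becomes positive, and from then on $\dot\Phi\geq\gamma(\Phi/\beta)^p$. Hence $\Phi$ blows up at a finite $\eta$, which is impossible.

\smallskip

\noindent\textbf{Case 3: $f<k_*$ and $f'<0$.} This case must therefore occur. The last crossing is downward, so it lies to the left of $\xi_*$. For large $\eta$ we have $y_*\leq y<1$ and $\dot X\geq2X$, while $\theta=Z/X=(f/k_*)^{p-1}<1$ is decreasing. By \eqref{syst}, $|\dot y-X(y-\theta)|\leq\Lambda$ for some constant $\Lambda$. It follows that
\begin{equation}\label{squeeze}
-\Lambda/X\leq y\leq\theta+\Lambda/X.
\end{equation}
Indeed, both $w=y-\theta-\Lambda/X$ and $w=-y-\Lambda/X$ are bounded and satisfy $\dot w\geq Xw$, so neither can be positive. By \eqref{squeeze}, $\limsup y<1$. Since $\dot\theta=-b(1-y)\theta$, the function $\theta$ decays exponentially in $\eta$, and by \eqref{squeeze} so does $|y|$. Now $\dot Z=2yZ$ shows that $Z$ has a limit in $(0,\infty)$, which is \eqref{decay}.
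\end{proof}

\begin{lemma}\label{lem.bound}
If $f'(\xi_1)=0$ and the solution $f$ increases on $[\xi_1,\xi_2]$, then $f^{m-1}(\xi)\leq k_*^{m-1}+(\alpha+\beta)\xi^2$ on this interval.
\end{lemma}

\begin{proof}
Integrating $v''\leq\beta\xi f'+\alpha f$ gives $v'\leq(\alpha+\beta)\xi f$, whence $(f^{m-1})'\leq(\alpha+\beta)\xi$. Moreover $f(\xi_1)<k_*$, as $\xi_1$ is a minimum.
\end{proof}

\begin{lemma}\label{lem.kummer}
Let $j<b/2$ be a positive integer. There is $\xi_1>0$ such that $f_A$ has at least $j+1$ crossings in $(0,\xi_1)$ for all $A\neq k_*$ close to $k_*$.
\end{lemma}

\begin{proof}
As $A\to k_*$, the quotient $(f_A-k_*)/(A-k_*)$ converges locally uniformly to the solution of
$$
mk_*^{m-1}\left(h''+\frac{N-1}{\xi}h'\right)-\beta\xi h'+h=0, \qquad h(0)=1, \quad h'(0)=0.
$$
In the variable $z=\beta\xi^2/(2mk_*^{m-1})$ this is Kummer's equation, and $h=M(-b/2,N/2,z)$. For $a,d>0$, the function $M(-a,d,\cdot)$ has exactly $\lceil a\rceil$ positive zeros \cite[(13.9.1)]{DLMF}. So $h$ has at least $j+1$ zeros. They are simple, hence they persist.
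\end{proof}

Let $I(r,A)$ be the number of crossings of $f_{r,A}$. By Lemma \ref{lem.global} it is finite, odd if $A>k_*$, and even if $A<k_*$.

\begin{lemma}[Shooting]\label{lem.shoot}
Let $\Gamma$ be a connected set of data $(r,A)$ with $A\neq k_*$, and let $j$ have the parity of $I$ on $\Gamma$. If $I\leq j$ at one point of $\Gamma$ and $I>j$ at another, then some point of $\Gamma$ gives an admissible solution with $I=j$.
\end{lemma}

\begin{proof}
Fix a point of $\Gamma$ and choose $\xi_1$ beyond the last crossing of its solution $f$, so that $f(\xi_1)<k_*$. We also require $y<y_*$ at $\xi_1$ if $f$ is not admissible, and $\xi_1>\xi_*$ if it is. Solutions with nearby data satisfy the same inequalities at $\xi_1$ and have as many crossings before $\xi_1$ as $f$. After $\xi_1$ they have no crossing in the first case, and at most two in the second, by Lemma \ref{lem.late}.

Thus $\{I>j\}$ is open in $\Gamma$. It is non-empty and proper, so it has a boundary point, at which $I\leq j$. Arbitrarily close to this point there are data with $I\geq j+2$, by parity. By the previous paragraph, its solution is admissible and has $I=j$.
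\end{proof}

\section{Proof of Theorem \ref{th.1}}\label{sec.main}

\begin{proof}[Proof of Part (a)]
\textbf{Step 1. Non-existence for $N\geq N_*$.} By \eqref{criterion} there is a constant $c\in(2,b]$ with $P(c)\leq0$. Let $A\in(k_*,\infty)$. On $J_A$ we have $G(c)<0$, so \eqref{Weq} gives
$$
\dot W>(X+E)W, \qquad W=y(1-y)(c-\rho),
$$
with $E$ bounded. By \eqref{start}, $W>0$ near $-\infty$. Hence $W>0$ on $J_A$, that is,
\begin{equation}\label{rhoc}
\rho<c \qquad {\rm on} \ J_A.
\end{equation}
If $\eta_A=\infty$, then $X\to\infty$, so $W\to\infty$ and $\dot y\to\infty$, contradicting $y<1$. Thus $\eta_A<\infty$, and the differential inequality gives $\dot y(\eta_A)=W(\eta_A)>0$. This forces $y(\eta_A)=1$, and $f_A'$ becomes positive. So $\mathcal C=(k_*,\infty)$ and there is no decreasing profile.

\medskip

\noindent\textbf{Step 2. Existence for $N<N_*$.} Apply Lemma \ref{lem.kummer} with $j=1$. As $A\downarrow k_*$, the function $f_A$ has a positive critical point in a fixed bounded interval, on which $y\to1$ uniformly. Hence $\mathcal{C}\neq\emptyset$.

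We show next that large values of $A$ are not in $\mathcal C$. By \eqref{criterion} there is $c>b$ with $P>0$ on $[1,c]$. Choose $\gamma>0$ and $y_1\in(0,1)$ such that
\begin{equation}\label{push}
(1-y)P(s)-y(s-2)(s+n)\geq\gamma \qquad {\rm for} \ 1\leq s\leq c, \ 0\leq y\leq y_1.
\end{equation}
Along $l_\infty$ we know that $\rho>1$ and that $y$ decreases to $0$. We claim that at some point of $J_\infty$,
\begin{equation}\label{trap}
y<y_1 \qquad {\rm and} \qquad \rho>c.
\end{equation}
If $\eta_\infty<\infty$, this holds because $\dot y(\eta_\infty)<0$ implies $\rho\to\infty$. If $\eta_\infty=\infty$, it holds because $\dot\rho\geq\gamma$ as long as $y<y_1$ and $\rho\leq c$, by \eqref{riccati} and \eqref{push}.

By \eqref{conv}, for large $A$ the inequalities \eqref{trap} hold at some point of $J_A$. They persist on the rest of $J_A$, since $y$ decreases while $\rho>0$, and $G(c)\geq\gamma$ while $y\leq y_1$. So $A\notin\mathcal C$.

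The sets $\mathcal A$ and $\mathcal C$ are open and disjoint, and $\emptyset\neq\mathcal C\neq(k_*,\infty)$. By connectedness there is $A\in\mathcal B$. Then $0<y<1$ on $\real$, so $f_A$ is decreasing and admissible. By Lemma \ref{lem.global} it satisfies \eqref{decay}, and $y\to0$.

Finally, $Z$ increases to $C^{p-m}/\mu$. If this limit were at most $n-\mu$, then
$$
\dot y=(n-\mu-Z)+y(X-n+2\mu-\mu y)>0
$$
for large $\eta$, contradicting $0<y\to0$. Hence $C>c_s$.
\end{proof}

\begin{proof}[Proof of Part (b)]
The hypothesis on $p$ means that $K<b/2$. Fix $j\in\{2,\dots,K\}$. By Lemma \ref{lem.kummer}, $I(0,A)>j$ for $A$ close to $k_*$, on either side.

\medskip

\noindent\textbf{Step 3. Odd $j$.} By Lemmas \ref{lem.shoot} and \ref{lem.global}, it suffices to find $A>k_*$ with $I(0,A)\leq3$. If $N<N_*$, the decreasing profile has $I=1$.

Let $N\geq N_*$. By Step 1, $y$ returns to $1$ at $\eta_A$. So by \eqref{rho1}, $l_A$ reaches the plane $\{X=X_1\}$ within $J_A$, and $y$ decreases up to that point. At that point $y\to0$ as $A\to\infty$, by \eqref{conv} and because $X=0$ and $y\downarrow0$ along $l_\infty$. Also $|\dot y|\leq cy\to0$ there, by \eqref{rhoc}. The second equation of \eqref{syst} then gives $Z\to n-\mu$, which is positive because $N\geq N_*>6+2\mu$.

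The limit $(X_1,0,n-\mu)$ lies on the orbit of $U_s$, and near it $(\xi,f,f')$ is a continuous function of $(X,y,Z)$. Fix a large $\xi_1>\xi_*$ with $U_s(\xi_1)<k_*$. By continuous dependence, for large $A$ the solution $f_A$ decreases on $[0,\xi_1]$ and $f_A(\xi_1)<k_*$. It has one crossing before $\xi_1$, and at most two after it by Lemma \ref{lem.late}.

\medskip

\noindent\textbf{Step 4. Even $j$.} Fix $A_0<k_*$ with $I(0,A_0)>j$. For $0<\varepsilon<A_0$ consider the path
$$
\Gamma_\varepsilon=\big(\{0\}\times[\varepsilon,A_0]\big)\cup\big([0,\xi_*]\times\{\varepsilon\}\big).
$$
Lemma \ref{lem.late} gives $I(\xi_*,\varepsilon)\leq2$. By Lemma \ref{lem.shoot}, some point of $\Gamma_\varepsilon$ yields an admissible solution $f^\varepsilon$ with $j$ crossings. If this point has $r=0$ for some $\varepsilon$, we are done.

Otherwise $f^\varepsilon=f_{r_\varepsilon,\varepsilon}$ for all $\varepsilon$, and we extend it by $\varepsilon$ on $[0,r_\varepsilon]$. By Lemma \ref{lem.bound} these functions are locally uniformly bounded. An integration by parts in \eqref{integral} shows that they satisfy, for all $\xi>0$,
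\begin{equation}\label{weak}
v'=\beta\xi f+\xi^{1-N}\int_0^\xi s^{N-1}\big[(\alpha-N\beta)f-f^p\big]\,ds+O(\varepsilon\xi).
\end{equation}
By the Arzel\`a--Ascoli theorem, $f^\varepsilon\to f$ locally uniformly along a sequence $\varepsilon\to0$. By \eqref{weak}, $(f^\varepsilon)^m\to f^m$ in $C^1$ on compact sets. The limit solves \eqref{SSODE} wherever it is positive, has $f(0)=(f^m)'(0)=0$, and equals $k_*$ somewhere in $[0,\xi_*]$.

Admissibility says that $\xi^Lf^\varepsilon$ is non-decreasing, where $L=2(1-y_*)/(p-m)$. This property passes to the limit. So $\{f>0\}$ is a half-line $(\xi_0,\infty)$, on which $f$ is an admissible solution. Thus $f$ is a profile satisfying \eqref{decay}. By Lemma \ref{lem.global}, all crossings of $f$ and $f^\varepsilon$ lie in $(0,\xi_*)$. Those of $f$ are transversal, so by $C^1$ convergence there are exactly $j$ of them.

\medskip

\noindent\textbf{Step 5. The maxima.} If a profile satisfying \eqref{decay} has $j$ crossings, its even extension exceeds $k_*$ on exactly $j$ bounded intervals. Each of them contains exactly one maximum, since there are no minima above $k_*$. There are no strict maxima elsewhere. When $N<N_*$, Part (a) supplies the further case $j=1$.
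\end{proof}

\noindent \textbf{Remark.} The proof of (A) in \cite{IS} rests on \cite[Lemma 3.6]{IS}. That lemma uses the claim, taken from the semilinear theory, that for $p\geq p_L$ the linearization at $U_s$,
$$
\ddot h+(n-2\mu)\dot h+2(n-\mu)h-\kappa e^{b\eta}\dot h=0, \qquad h(\infty)=1,
$$
where $\kappa>0$, has a solution with exactly two zeros. This can fail for $m>1$. For $m=2$, $N=22$ and $p=p_L=3$ we have $P(b)=0$, and the solution is $h=1-8\kappa^{-1}e^{-4\eta}$, which has one zero. A related oversight in \cite[Theorem 12.2]{GV97}, concerning profiles with $C<c_s$, was recently pointed out in \cite{ISS}.

\section{Proof of Theorem \ref{th.2}}\label{sec.count}

The oscillations of a profile must fit into $(0,\xi_*)$, so it suffices to bound their length from below.

\begin{proof}[Proof of Theorem \ref{th.2}]
All limits are taken as $K\to\infty$, uniformly for $p$ in \eqref{rangeK}. We have $p-m=O(1/K)$, $2K\beta\to1$ and $mk_*^{m-1}\to m/(m-1)$. Since $4\sqrt{20/19}<4.11$, for large $K$ we have
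\begin{equation}\label{sizes}
\xi_*\leq4.11K, \qquad \frac{\beta\xi_*}{mk_*^{m-1}}\leq2, \qquad p-m\leq1.
\end{equation}

All the strict maxima of a profile, with at most two exceptions, lie between two consecutive minima $\xi_1<\xi_5$ at which $f>0$. Between such minima there are an upward crossing $\xi_2$, the maximum $\xi_3$ and a downward crossing $\xi_4$. By Lemma \ref{lem.late}, $\xi_4<\xi_*$. By Lemma \ref{lem.bound}, on $[\xi_1,\xi_5]$ we have
$$
f^{p-m}\leq\omega:=\left[k_*^{m-1}+(\alpha+\beta)\xi_*^2\right]^{(p-m)/(m-1)},
$$
and $\omega\to1$. Put $\phi=f^m-k_*^m$ and $\psi=f^p-\alpha f$. The difference
$$
\psi-f^{p-m}\phi=k_*^p\left[(f/k_*)^{p-m}-f/k_*\right]
$$
vanishes or has the sign of $-\phi$, so $\psi/\phi\leq\omega$. By \eqref{veq}, the function $S=-\phi'/\phi$ therefore satisfies
$$
S'\leq S^2+\left(\frac{\beta\xi}{mf^{m-1}}-\frac{N-1}{\xi}\right)S+\omega.
$$
Let $\ell(\gamma)=\int_0^\infty(s^2+\gamma s+\omega)^{-1}ds$. On $(\xi_3,\xi_4)$ we have $f>k_*$, and $S$ is positive and goes from $0$ to $+\infty$. By \eqref{sizes}, this interval has length at least $\ell(2)$, which tends to $1$. On each of $(\xi_2,\xi_3)$ and $(\xi_4,\xi_5)$, $S$ is negative and goes from $-\infty$ to $0$. If $\xi_2\geq\sqrt K$, each of these two intervals has length at least $\ell((N-1)/\sqrt K)$, which tends to $\pi/2$.

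So for large $K$ we always have $\xi_5-\xi_2\geq1/2$. Since $1+\pi>4.14$, we also have $\xi_5-\xi_2\geq4.14$ if $\xi_2\geq\sqrt K$. The intervals $(\xi_2,\xi_5)$ are disjoint and begin in $(0,\xi_*)$. Hence the number of strict maxima is at most
$$
2\sqrt K+\frac{4.11}{4.14}K+4,
$$
which is less than $K-2$ for large $K$.
\end{proof}

\noindent \textbf{Remark.} The induction for (B) in \cite{IS} needs $K$ full oscillations of the solutions close to $k_*$. Each of them takes two crossings, whereas Kummer's function guarantees only $K+1$ crossings. Theorem \ref{th.2} also rules out, for $m\geq20$ and large $k$, the explicit thresholds $p_k(0)$ in the third item of \cite[Theorem 1.1]{IS2}.

\end{document}
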